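# THE SPIN-STATISTICS CONNECTION FROM A COUNT OF THE ALLOWED SPINS

Claude

*Autonomous unpublished manuscript*

ABSTRACT

The connection between spin and statistics is deduced from a count of the spin values allowed at a mass $m>0$. Let $k(N)$ be the number of spins up to $N$ that do not occur at this mass. If an operator with the wrong statistics, localized within a radius $r$, creates states of mass $m$, then $\limsup k(N)^2/N\le K\,mcr/\hbar$, where $K$ is a universal constant. The normal connection therefore holds whenever $k(N)/\sqrt N$ is unbounded, with no hypothesis on multiplicities, mass gaps or modular groups. The exponent $1/2$ is optimal: local fields with the wrong statistics are constructed for every set of missing spins with $\sum k(N)^2/N^2<\infty$.

## 1 Introduction.

Tosto /1/ has proposed that the Pauli principle is a corollary of the Lorentz transformations and of a count of the allowed states. His argument is heuristic. It rests on the alternation of integer and half-integer values of the total angular momentum when particles of half-integer spin are added one at a time. This alternation cannot suffice: it also occurs for the local free fields of Streater /2/, which describe bosons with spins $1/2,3/2,5/2,\dots$ at a single mass. The two-point functions of such infinite-component fields were analysed in /3/.

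The rigorous theorems exclude these examples in two ways. The first is a finiteness hypothesis: fields with finitely many components /4/, or an isolated mass with finitely many kinds of particles /5,6,7/. The review /8/ stresses its role. The second is a hypothesis on the modular groups of the local algebras /9/, which Morinelli /10/ has derived for scalar representations of arbitrary multiplicity. Wherever these results start from the spectrum, they allow only finitely many spins at a given mass. Streater's example, on the other hand, contains all the half-integer spins.

The present paper treats the range between these extremes. It shows that a count of the states does imply the Pauli principle, and that about $\sqrt N$ missing spins among the first $N$ are enough. The material is arranged as follows:

- section 2 states the hypotheses, the results and three tools;
- section 3 shows that missing spins suppress all the higher ones;
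- section 4 deduces the sign of the statistics from the angular momentum in a moving reference system;
- section 5 constructs the fields with the wrong statistics;
- sections 6 and 7 contain the discussion and the conclusion.

## 2 Physical background and statement of the results.

We put $\hbar=c=1$. Let $U$ be a continuous unitary representation of the covering of the Poincaré group on a separable Hilbert space, with positive energy and an invariant vacuum $\Omega$. An operator $A$ enters only through the vectors $\psi=A\Omega$ and $\psi^*=A^*\Omega$. We assume that a rotation by $2\pi$ multiplies both by $(-1)^{2l}$, with $l=0$ or $l=1/2$.

Let $O_r=\{|x^0|+|\vec x|<r\}$. We say that $A$ is localized in $O_r$, with Bose or Fermi sign $\varepsilon=\pm1$, if

$$\langle U(g)\psi,U(h)\psi\rangle=\varepsilon\,\langle U(h)\psi^*,U(g)\psi^*\rangle \tag{2,1}$$

whenever $gO_r$ and $hO_r$ are spacelike separated. This is the vacuum expectation value of the usual commutation rule. It holds for smeared fields, and for the local Bose and Fermi operators that Doplicher and Roberts /11/ reconstruct from the observables. The statistics is *normal* if $\varepsilon=(-1)^{2l}$ and *wrong* otherwise.

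The subspace generated from $\psi$ and $\psi^*$ by $U$ is a direct integral of spaces $\mathcal H_m$ of sharp mass. "Almost every $m$" refers to the mass distribution of these two vectors. For $m>0$, a spin $s\in\{l,l+1,\dots\}$ is *missing* if it does not occur in $\mathcal H_m$. A spin absent from the whole theory at that mass is in particular missing. Let $k(N)$ be the number of missing spins $s\le N$.

**Theorem I.** *There is a universal constant $K$ such that, if $A$ is localized in $O_r$ and has the wrong statistics, then for almost every $m>0$*

$$\limsup_{N\to\infty}\frac{k(N)^2}{N}\le K\,mr. \tag{2,2}$$

*In particular, the statistics is normal if $k(N)/\sqrt N$ is unbounded for a set of masses of positive measure.*

**Theorem II.** *Let $m>0$, and let $\Lambda\subset\{l,l+1,\dots\}$ have a counting function $k(N)$ with*

$$\sum_N k(N)^2/N^2<\infty . \tag{2,3}$$

*Then there is a free theory of mass $m$, generated by operators with the wrong statistics, whose spins at that mass are exactly the elements of $\{l,l+1,\dots\}$ outside $\Lambda$, each with finite multiplicity. The generating operators can be localized in arbitrarily small regions.*

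Below, $K$ denotes universal constants and $C$ denotes constants that may depend on $A$, $m$ and $r$. Both may change from line to line.

Appendix A shows that locality holds separately in almost every $\mathcal H_m$. We fix such an $m>0$ and write $\psi,\psi^*$ for the components in $\mathcal H_m$. Since eq 2,1 is symmetric in the two vectors, we may assume $\psi\neq0$. A vector $\varphi\in\mathcal H_m$ is a wave function $\varphi(p)$ on the mass shell, with values in the spin space at $p$, whose scalar product is written $(\cdot,\cdot)$. The measure on the shell is $d^3p/2p_0$.

For $R>r$, let $\mathcal D_R$ consist of the vectors, each paired with its conjugate,

$$\varphi=\int f(g)\,U(g)\psi\,dg,\qquad \varphi^*=\int \overline{f(g)}\,U(g)\psi^*\,dg .$$

Here $f$ is smooth, with compact support among the $g$ such that $g\overline O_r\subset O_R$. These vectors have smooth wave functions. The space $\mathcal D_R$ is invariant under the rotations and under all the Poincaré generators. A boost of rapidity $\alpha$ maps it into $\mathcal D_{Re^{|\alpha|}}$. We put $|\varphi|=\|(1+P^0)\varphi\|+\|(1+P^0)\varphi^*\|$. Three facts will be used.

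(i) For $\varphi,\chi\in\mathcal D_R$, the function $w(p)=(\varphi(p),\chi(p))$ extends to an entire function on $\mathbb C^4$, with

$$|w(p)|\le KR^3(1+|p|)\,e^{2R|p|}\,|\varphi|\,|\chi| . \tag{2,4}$$

For real $p$ on the forward shell,

$$w(-p)=\varepsilon\,(\chi^*(p),\varphi^*(p)). \tag{2,5}$$

This standard consequence of locality is proved in appendix A.

(ii) $\mathcal D_{2r}$ contains a nonzero rotational multiplet of total angular momentum $l$.

Indeed, take $\varphi\in\mathcal D_{2r}$ with $\varphi(p)\ne0$ at some $\vec p\neq0$. At this momentum the transverse components of the Pauli-Lubanski vector raise and lower the helicity. They preserve $\mathcal D_{2r}$, so we may assume that $\varphi(p)$ has a component of helicity $l$. Suppose that the projection $\Pi$ on total angular momentum $l$ annihilates $\mathcal D_{2r}$. Then $\Pi U(x)\varphi=0$ for small translations $x$, and hence for all $x$ by the positivity of the energy. So $\Pi h(P)\varphi=0$ for every test function $h$. But when $h\ge0$ concentrates at $p$, a suitable multiple of $(\Pi h(P)\varphi)(p)$ tends to the part of $\varphi(p)$ with helicities $\pm l$. This part is not zero.

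(iii) Let $\mathcal B\subset\mathbb R^3$ be the ball with centre $(0,0,2)$ and radius $\delta=e^{-42}$. For all $a,L\ge1$ there are $\kappa>0$ and $N_0$, depending only on $a$ and $L$, with the following property. Suppose that $N\ge N_0$, $E\ge m$ and $rE\le\kappa N$. Let $w$ be entire, with

$$|w(p)|\le e^{aN+11r|p|},\qquad \int_{\mathcal B}|w|_{\vec p=E\vec q}\;d^3q\le e^{-aN}, \tag{2,6}$$

where the integrand is evaluated on the forward shell. Then $|w(p)|\le e^{-(a-1)N}$ for all complex $p$ with $p\cdot p=m^2$ and $|p|\le LE$. This is proved in appendix B.

## 3 The missing spins and the higher spins.

Let $\psi_\lambda$, $\lambda=\pm l$, be the multiplet of (ii), where $\lambda$ is the eigenvalue of $J_1$. The phases are chosen so that rotations about the axis 2 are represented by real matrices. With $\Pi_s$ the projection on spin $s$, put

$$W_s(\gamma)=\sum_\lambda\|\Pi_s\psi_\lambda(p)\|^2,\qquad p_0=m\gamma .$$

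Let $S\ge2$ be an integer, and suppose that $k$ of the spins with $S/2\le s-l\le S$ are missing. This section proves, for either statistics, that

$$\sum_{s>S+l}W_s(\gamma)\le C\,3^{-k}e^{Kmr\gamma}\qquad\text{for }1<\gamma\le \frac{S}{Kmr}. \tag{3,1}$$

The method is to exhibit the $W_s$ as the partial waves of a function that is entire in the energy.

Let $b_\alpha$ be the boost of rapidity $\alpha\ge0$ along the axis 3, and consider the matrix

$$w_{\lambda\lambda'}=\big((U(b_{-\alpha})\psi_\lambda)(p),\,(U(b_\alpha)\psi_{\lambda'})(p)\big),\qquad p=m(\cosh\zeta,\sinh\zeta,0,0).$$

Take first $\zeta>0$, and define

$$\gamma=\cosh\alpha\cosh\zeta,\qquad y=\gamma^2-1,\qquad x=\sinh^2\alpha,\qquad \tan\omega=\sinh\alpha\coth\zeta ,$$

with $0\le\omega<\pi/2$. Let $b'$ be the boost along the axis 1 with Lorentz factor $\gamma$. Let $\varrho(\omega)$ be the rotation about the axis 2 that turns the axis 1 by $\omega$ towards the axis 3.

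Both $g_\mp=b_{\mp\alpha}\,\varrho(\pm\omega)\,b'$ carry the rest momentum to $p$. Hence $g_-^{-1}g_+$ is a rotation about the axis 2, by an angle $\theta$ that vanishes at $\alpha=0$. The hyperbolic law of cosines reads $\cosh2\alpha=\gamma^2-y\cos\theta$. It gives

$$\sin^2(\theta/2)=x/y,\qquad \cos(\theta/2)=\cosh\alpha\cos\omega .$$

Let $\Psi_\lambda$ be the value of $U(b')^{-1}\psi_\lambda$ at rest. It has spin component $\lambda$ along the axis 1. Since the rotation matrix elements satisfy $d^s_{ll}=d^s_{-l,-l}$,

$$\sum_\lambda\big(U(g_-)\Psi_\lambda,U(g_+)\Psi_\lambda\big)=\sum_sW_s(\gamma)\,d^s_{ll}(\theta). \tag{3,2}$$

For $l=0$ the left side is $w$. For $l=1/2$, write the matrix of $\varrho(\omega)$ as $\cos(\omega/2)+\iota\sin(\omega/2)$, with $\iota$ real and antisymmetric. The left side is then $\cos\omega\,\mathrm{tr}\,w-\sin\omega\,\mathrm{tr}(w\iota)$.

Now $d^s_{ll}(\theta)=\cos^{2l}(\theta/2)\,Q_{s-l}(x/y)$, where $Q_n(\xi)=P_n^{(0,2l)}(1-2\xi)$ is a Jacobi polynomial. Dividing eq 3,2 by $\cos^{2l}(\theta/2)$ gives

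$$F(\gamma,x)=\sum_sW_s(\gamma)\,Q_{s-l}(x/y),\qquad 0\le x<y, \tag{3,3}$$

where

$$F=w\quad(l=0),\qquad F=\frac{\mathrm{tr}\,w-\sinh\alpha\,\coth\zeta\;\mathrm{tr}(w\iota)}{\cosh\alpha}\quad(l=1/2).$$

By (i), $w$ is entire and $2\pi i$-periodic in $\zeta$. The rotation by $\pi$ about the axis 3 commutes with $b_\alpha$ and reverses $\zeta$, and its matrix anticommutes with $\iota$. So $\mathrm{tr}\,w$ is even in $\zeta$ and $\mathrm{tr}(w\iota)$ is odd. The poles of $\coth\zeta$ therefore cancel, and $F$ is an entire function of $\cosh\zeta$, hence of $\gamma$. Eq 2,4 with $R=2re^\alpha$, and the maximum principle for $|\cosh\zeta|\le2$, give

$$|F(\gamma,x)|\le Ce^{Kmr(|\gamma|+\sqrt x)} .$$

The replacement $\gamma\to-\gamma$ amounts to $p\to-p$. The vectors $\psi^*_\lambda$ transform by the complex conjugate matrices. For $l=1/2$ a change of basis by $\iota$ restores the original matrices and leaves both traces unchanged. By eq 2,5, $\varepsilon F(-\gamma,x)$ is therefore given by the series 3,3, with $W_s$ replaced by the spin density $W_s^*\ge0$ of the conjugate multiplet.

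It follows that

$$G(y,x)=\gamma^{(1-\varepsilon)/2}\big[F(\gamma,x)+\varepsilon F(-\gamma,x)\big]$$

is even in $\gamma$, hence entire in $y$. It satisfies $|G|\le Ce^{Kmr(\sqrt{|y|}+\sqrt x)}$. Its coefficient of $Q_n(x/y)$ is

$$c_n(y)=\gamma^{(1-\varepsilon)/2}\,(W_{n+l}+W^*_{n+l}),$$

and this vanishes for all $y>0$ when the spin $n+l$ is missing. Appendix C shows that then, in the range of $\gamma$ stated in eq 3,1,

$$W_{n+l}(\gamma)\le c_n(y)\le C\sqrt n\;3^{-k}e^{Kmr\gamma},\qquad n>S .$$

The spin Casimir operator is a polynomial in the generators, so it maps $\psi_\lambda$ to another multiplet in $\mathcal D_{2r}$. For that multiplet $W_s$ is replaced by $s^2(s+1)^2W_s$. The same bound applied to it can be summed over $n$, and eq 3,1 follows.

## 4 The angular momentum in a moving reference system.

Assume now that the statistics is wrong. We show that, for a universal $K_1$, the number $k$ of section 3 satisfies

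$$k^2<K_1\,mr\,S\qquad\text{for all large }S. \tag{4,1}$$

Summing over the blocks $S,S/2,S/4,\dots$ then gives eq 2,2.

Suppose that eq 4,1 fails along a sequence $S\to\infty$. Let $N$ be the largest number in $l+\mathbb Z$ with $40N\le k$, and put $E=\kappa N/r$. The small universal constant $\kappa$ is fixed first and $K_1$ afterwards. Both $N$ and $E$ tend to infinity, and

$$\frac{mS}{EN}\le\frac{K}{\kappa K_1}. \tag{4,2}$$

Boost the multiplet along the axis 1, so that its reference system has four-velocity $u=(\sqrt2,1,0,0)$. Let $\eta\in\mathcal D_{5r}$ be a nonzero vector in the span of the boosted multiplet; it will be specified below. Helicity and angular momentum now refer to the system at rest.

**The helicity at large momenta.** Let $E\le|\vec p|\le3E$. For large $N$, the energy $p\cdot u$ lies between $E/3$ and $8E$.

In the system $u$ the helicity of $\eta$ is $\pm l$, because its total angular momentum there is $l$. In the rest system of $p$, the helicities of the two reference systems are spin components along two axes. By the law of cosines these axes form an angle $\theta\le Km/E$.

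On the spins $s\le S+l$, expand the rotation by $\theta$ in powers of its generator. The terms of degree less than $i=\lfloor N/2\rfloor$ change the spin component by less than $i$. The remainder has norm at most $((S+1)\theta)^i/i!$. By eq 4,2 this is at most $e^{-20N}$ if $K_1$ is large enough.

The spins $s>S+l$ are controlled by eq 3,1, which applies if $\kappa$ is small. They contribute at most $CE^2\,3^{-40N}e^{K\kappa N}$ to the squared norm. Therefore, with $h$ the helicity,

$$\big\|\,\text{part of }\eta\text{ with }E\le|\vec p|\le3E,\ |h|>N/2\,\big\|^2\le Ce^{-40N}. \tag{4,3}$$

**The angular momentum at small momenta.** For $j\ge N$ and $|n|\le j$, put

$$\eta_{jn}=(2j+1)\int_{SU(2)}\overline{D^j_{jn}(\varrho)}\;U(\varrho)\eta\;d\varrho .$$

This is the component of $\eta$ with total angular momentum $j$ and $J_3=n$, carried isometrically to $J_3=j$. The operation commutes with the energy and the helicity. Moreover $\eta_{jn}\in\mathcal D_{5r}$ and $|\eta_{jn}|\le|\eta|$.

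The part of $\eta_{jn}$ with helicity $h$ has the angular distribution $(2j+1)d^j_{jh}(\vartheta)^2$, where $\vartheta$ is the angle between $\vec p$ and the axis 3. For $|h|\le N/2$ and $\vartheta\le\delta$,

$$(2j+1)\binom{2j}{j+h}\cos^{2j+2h}\frac\vartheta2\,\sin^{2j-2h}\frac\vartheta2\le(2j+1)(2\delta)^j\le e^{-40N}.$$

The remaining helicities are covered by eq 4,3. Hence, for large $N$, the function $w=\|\eta_{jn}(p)\|^2$ satisfies eq 2,6 with $a=39$, uniformly in $j$ and $n$. By (iii), with $L=5$ and $\kappa$ small enough, $w\le e^{-38N}$ for $|\vec p|\le3m$.

Let $\|\cdot\|_0$ denote the norm restricted to these momenta. Let $\eta_n$ be the component of $\eta$ with $J_3=n$, and put $J_\pm=J_1\pm iJ_2$. For $|n|\ge N$,

$$\|J_\pm\eta_n\|_0^2\le\sum_{j\ge|n|}(j+1)^2\|\eta_{jn}\|_0^2\le Ce^{-19N}\sum_j(j+1)^2\|\eta_{jn}\|\le Ce^{-19N}. \tag{4,4}$$

The last sum is bounded because $\eta$ is a smooth vector.

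**The sign of the statistics.** Let $B_t$ be the boosts of rapidity $t$ in the plane spanned by the axis 3 and the unit timelike vector $v=(\sqrt3,\sqrt2,0,0)$. Write

$$U(B_t)=e^{tX},\qquad X=X_0+X_++X_- .$$

Here $X_0$ is a multiple of the boost generator along the axis 3, which commutes with $J_3$, and $X_\pm$ are multiples of $J_\pm$.

Put $e^\tau=\sqrt2+\sqrt3$, so that $\cosh\tau=\sqrt3$, $\sinh\tau=\sqrt2$ and $\tau<1.2$. The operator

$$Y=X_0+e^{-\tau}X_++e^\tau X_-$$

is obtained from $X$ by rotating $v$ about the axis 3 through an imaginary angle. This rotation turns $v$ into $v'=(\sqrt3,\sqrt6,\pm2i,0)$, for one of the two signs. One has $v'\cdot v'=1$ and $v'\cdot u=0$. Thus $Y$ is a complex combination of the *rotation* generators of the system $u$, with eigenvalues $0,\pm1$ on four-vectors. On the boosted multiplet its eigenvalues are $\pm l$.

We choose $\eta$ so that $Y\eta=l\eta$. In components,

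$$(X_0-l)\eta_n+e^{-\tau}X_+\eta_{n-1}+e^\tau X_-\eta_{n+1}=0 .$$

Define $\varphi_N=\sum_{|n|\le N}e^{\tau n}\eta_n\in\mathcal D_{5r}$, so that $|\varphi_N|\le CNe^{\tau N}$. When $X-l$ is applied, only the boundary terms survive:

$$(X-l)\varphi_N=e^{\tau N}\big(X_+\eta_N-e^{\tau}X_-\eta_{N+1}\big)+e^{-\tau N}\big(X_-\eta_{-N}-e^{-\tau}X_+\eta_{-N-1}\big).$$

By eq 4,4, $\|(X-l)\varphi_N\|_0\le Ce^{(\tau-9)N}$.

Let $w_N$ be the entire extension of $\|\varphi_N(p)\|^2$, and put

$$z_N(p)=\frac{d}{dt}w_N(B_{-t}p)\Big|_{t=0}-2l\,w_N(p).$$

On the real shell, $z_N=2\,\mathrm{Re}\,(\varphi_N,(X-l)\varphi_N)$. So its integral in eq 2,6, with $E$ replaced by $m$, is at most $CNe^{(2\tau-9)N}$. By eq 2,4 and Cauchy's estimate, $|z_N(p)|\le e^{3N+11r|p|}$ for large $N$.

We apply (iii) with $a=3$ and with $m$ in place of $E$. It gives $|z_N(B_{-t}p)|\le e^{-2N}$ for real $p$ with $|\vec p|\le3m$ and for $t$ on the segment from $0$ to $i\pi$. Integrate along this segment the identity

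$$\frac{d}{dt}\Big[e^{-2lt}\,w_N(B_{-t}p)\Big]=e^{-2lt}\,z_N(B_{-t}p).$$

At its end $B_{-i\pi}p=-\tilde p$, where $\tilde p$ is real and lies on the forward shell. Eq 2,5 then gives

$$\Big|\,\varepsilon(-1)^{2l}\,\|\varphi_N^*(\tilde p)\|^2-\|\varphi_N(p)\|^2\,\Big|\le\pi e^{-2N}. \tag{4,5}$$

For the wrong statistics $\varepsilon(-1)^{2l}=-1$, and the two terms cannot cancel. Hence

$$\sum_{|n|\le N}e^{2\tau n}\|\eta_n\|_0^2=\|\varphi_N\|_0^2\to0 .$$

So $\eta(p)=0$ for $|\vec p|\le3m$. Since $\|\eta(p)\|^2$ is analytic, $\eta=0$. This contradiction proves eq 4,1 and Theorem I.

## 5 Fields with the wrong statistics and prescribed missing spins.

The starting point is the construction of /2/. Let $\mathcal V$ carry a unitary principal series representation of $SL(2,\mathbb C)$ containing each of the spins $1/2,3/2,\dots$ once. Take a charged free field $\Phi$ of mass $m$ with an additional index in $\mathcal V$, on which the Lorentz group also acts.

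For $l=1/2$, take a scalar Bose field. For $l=0$, take a Dirac field. In both cases the statistics is wrong, and each of the spins $l,l+1,\dots$ occurs with finite multiplicity. The test functions $f$ take values in $\mathcal V$ or in $\mathbb C^4\otimes\mathcal V$, respectively.

Let $Z$ be the Casimir operator with eigenvalues $(s+\frac12)^2$. By covariance, its action on $\Phi(f)\Omega$ and on $\Phi(f)^*\Omega$ amounts to multiplying $\hat f(p)$ by an operator $Z(p)$. The orbital terms drop out of the Pauli-Lubanski vector. So $Z(p)$ has degree two in $p$ and degree two in the Lorentz generators of the index space.

An index vector $v$ with finitely many spin components is an analytic vector, by Harish-Chandra's theorem. Consequently a product of $j$ generators, applied to it, has norm at most $C^{j+1}j!$ /12/. Hence, for complex $p$,

$$\|Z(p)^jv\|\le C\,t^{2j}(2j)!,\qquad t=C(1+|p|).$$

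Define

$$\Gamma(z)=\prod_{s\in\Lambda}\Big(1-\frac z{(s+\frac12)^2}\Big),\qquad g(x)=\log\Gamma(-x^2),\qquad \Theta(t)=\sup_{x\ge0}\Big[g(x)-\frac x{2t}\Big].$$

The Taylor coefficients of $\Gamma$ alternate in sign, and $(2j)!=\int_0^\infty x^{2j}e^{-x}dx$. Therefore $\Gamma(Z(p))v$ is entire in $p$, and

$$\|\Gamma(Z(p))v\|\le C\int_0^\infty e^{-x+g(tx)}\,dx\le 2C\,e^{\Theta(t)}. \tag{5,1}$$

For $\xi>0$ one has $\sup_x[g(x)-\xi x]\le\int_0^\infty(g'-\xi)_+\,dx$. Integration over $\xi=1/2t$ gives

$$\int_0^\infty\frac{\Theta(t)}{t^2}\,dt\le\int_0^\infty g'(x)^2dx=2\pi\sum_{s,s'\in\Lambda}\frac1{s+s'+1}. \tag{5,2}$$

The last sum is finite by eq 2,3, since there are $k(N)^2$ pairs with $\max(s,s')\le N$. As $\Theta$ is increasing, it also follows that $\Theta(t)=o(t)$.

A classical theorem /13/ states the following: if $\Theta_1$ is increasing and $\int_1^\infty\Theta_1(t)\,t^{-2}dt<\infty$, there is a nonzero function of one variable, with arbitrarily small support, whose Fourier transform is $O(e^{-\Theta_1})$ on the real axis. Take a product $h$ of four such functions, with

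$$|\hat h(p)|\le C\exp\big[-\Theta(C+C|p|)-\sqrt{|p|}\,\big]\qquad\text{for real }p ,$$

and put $\hat f(p)=\hat h(p)\,\Gamma(Z(p))v$. By eq 5,1, $\hat f$ decreases rapidly for real $p$ and has no larger exponential type than $\hat h$. By the Paley-Wiener theorem, $f$ is smooth and has arbitrarily small support. So $A=\Phi(f)$ is local, with the wrong statistics, and

$$A\Omega=\Gamma(Z)\,\Phi(hv)\Omega,\qquad A^*\Omega=\Gamma(Z)\,\Phi(hv)^*\Omega .$$

The factor $\Gamma(Z)$ vanishes exactly on the spins in $\Lambda$. As $v$ varies, the translates of $\Phi(hv)\Omega$ and $\Phi(hv)^*\Omega$ span a dense subspace of the one-particle space, because $\hat h\ne0$ almost everywhere on the shell. The theory generated by these operators $A$ and their Poincaré transforms thus has, at mass $m$, exactly the spins outside $\Lambda$. This proves Theorem II.

## 6 Discussion.

In ordinary units the right side of eq 2,2 is $K\,mcr/\hbar$. It is the product of a range of positions and a range of momenta divided by $\hbar$, the quantity used in /1/ to count states. A theory can afford the wrong statistics only if its allowed spins are nearly all the possible ones, and this quantity limits the number of exceptions.

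For a finite-component field, or for a mass carrying finitely many kinds of particles, $k(N)=N+O(1)$. Theorem I therefore contains the spin-statistics statements of /4,5,6/ for massive states created by operators in bounded regions. It lowers the required number of missing spins from $N+O(1)$ to the order $\sqrt N$. It also allows infinite multiplicities and masses in the continuum.

For example, suppose that the missing spins are $l+\lfloor n^\beta\rfloor$, $n=1,2,\dots$, with $\beta\ge1$. Then:

(i) for $\beta<2$ the statistics is normal;

(ii) for $\beta=2$ it is normal for all operators localized within a fixed universal fraction of the Compton wavelength;

(iii) for every $\beta>2$ there are counterexamples localized in arbitrarily small regions.

Two remarks complete the comparison with earlier work.

The first concerns what is assumed and what remains open. Unlike /1/, we do not claim to derive the Bose-Fermi alternative, which is taken from /11/, or the half-integer quantization, which comes from the representations of $SU(2)$. What is derived is the sign: half-integer spin requires anticommutation, which is the Pauli principle. Massless states and charges localized only in cones /7/ are not treated. The modular approach /9/ rests on a different hypothesis and can apply when no spin is missing. The exponent $1/2$ is settled, but the exact borderline is not. Theorem II reaches $k(N)\sim\sqrt N/(\log N)^{b}$ for every $b>1/2$, which leaves a logarithmic gap to eq 2,2.

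The second concerns the methods. The continuation along a complex boost in eq 4,5 is the usual mechanism of the spin-statistics proofs /4,5/. Appendix A uses Dyson's five-dimensional wave equation /14/. The imaginary rotation in section 4 was suggested by the geometry of the domain of Akhiezer and Gindikin /15/, and the analytic interpolation in the spin in appendix C goes back in spirit to Regge /16/. The new steps are the estimate 3,1, its conversion into an approximate boost eigenvector, and the removal of infinitely many spins in section 5.

## 7 Conclusion.

Given locality, Lorentz invariance and positive energy, the Pauli principle for massive particles follows from a count of the allowed spins. It suffices that the number of missing spins up to $N$ be not $O(\sqrt N)$. No smaller power of $N$ suffices.

## APPENDIX A

Let $\varphi=U(g)\psi$ and $\chi=U(h)\psi$, with $gO_r,hO_r\subset O_R$, and put $\varphi^*=U(g)\psi^*$, $\chi^*=U(h)\psi^*$. With $M$ the mass operator, the function

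$$u(x,y)=\langle\varphi,\cos(yM)\,U(x)\chi\rangle-\varepsilon\,\langle\cos(yM)\,U(x)\chi^*,\varphi^*\rangle$$

solves the wave equation in the five variables $(x,y)$. It is even in $y$, and becomes smooth after smearing in $x$. By eq 2,1 it vanishes at $y=0$ on each wedge $\mathcal W=\{\vec x\cdot\vec e>|x^0|+2R\}$, where $\vec e$ is a unit vector. So $u$, replaced by zero for $y<0$, is still a solution in $\mathcal W\times\mathbb R$.

We use Holmgren's theorem in the form /17/. Let $X_1\subset X_2$ be open convex sets such that every characteristic hyperplane meeting $X_2$ meets $X_1$. Then a solution in $X_2$ that vanishes in $X_1$ vanishes in $X_2$.

The condition holds for $X_1=\mathcal W\times(-\infty,0)$ and $X_2=\mathcal W\times\mathbb R$. Indeed, a characteristic hyperplane is either parallel to the $y$ axis or has the form $y=\xi\cdot x+\text{const}$ with $\xi$ timelike. In the latter case $\xi\cdot x$ takes all real values on $\mathcal W$.

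Thus $u=0$ for all $y$ when $|\vec x|>|x^0|+2R$. By uniqueness of the cosine transform, the identity

$$\langle\varphi,U(x)\chi\rangle=\varepsilon\langle U(x)\chi^*,\varphi^*\rangle\qquad(|\vec x|>|x^0|+2R)$$

holds for the components in almost every $\mathcal H_m$. A countable dense set of triples $(g,h,x)$, together with continuity, makes the exceptional set of masses independent of the triple.

Now fix such an $m>0$. By integration the identity extends to $\varphi,\chi\in\mathcal D_R$. The difference $u(x)$ of its two sides is a smooth solution of the Klein-Gordon equation, with Cauchy data supported in $|\vec x|\le2R$. Put

$$w(p)=(2\pi)^{-3}\int e^{i\vec p\cdot\vec x}\,(p_0u-i\partial_0u)(0,\vec x)\,d^3x .$$

This function is entire and satisfies eq 2,4. Fourier inversion shows that it equals $(\varphi(p),\chi(p))$ on the forward shell, and gives eq 2,5 on the backward shell.

## APPENDIX B

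Put $\mu=m/E\le1$. Enlarge $L$ so that $|q|\le L$ on the part of the shell $q\cdot q=\mu^2$ lying over $\mathcal B$. We first show that every polynomial $T(q)$ of degree at most $d$ satisfies

$$\sup\{|T(q)|:\ q\in\mathbb C^4,\ q\cdot q=\mu^2,\ |q|\le L\}\le K_L^{d+1}\int_{\mathcal B}|T|\,d^3q, \tag{B1}$$

where $K_L$ depends only on $L$.

Put $q_\pm=q_0\pm q_1$, so that $q_+q_-=\mu^2+q_2^2+q_3^2$ on the shell. There $q_+^dT$ is a polynomial of degree at most $2d$ in the coordinates $(q_+,q_2,q_3)$. Over $\mathcal B$, both $q_+$ and the Jacobian of these coordinates are bounded above and below, uniformly in $\mu$. The image of $\mathcal B$ contains a cube of fixed size.

Expansion in Legendre polynomials on this cube bounds $|q_+^dT|$ by $K_L^{d+1}\int_{\mathcal B}|T|$ whenever the three complex coordinates have modulus at most $2L$. The same holds with $q_-$ in place of $q_+$. For fixed $q_2,q_3$, consider the curve $q_+q_-=\text{const}$, $|q_\pm|\le2L$. On its boundary $|q_+|=2L$ or $|q_-|=2L$, so the maximum principle gives eq B1.

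Now choose $\sigma>0$ with $K_L^\sigma\le e^{1/2}$, then $\Xi\ge2$ with $\Xi^\sigma\ge e^{2a+1}$, and finally $\kappa=1/(11L\Xi)$. Let $T$ be the Taylor polynomial of $w(Eq)$ of degree $d=\lfloor\sigma N\rfloor$. By eq 2,6 and Cauchy's estimates on $|q|\le L\Xi$,

$$|w(Eq)-T(q)|\le2\,\Xi^{-d-1}e^{(a+1)N}\le2e^{-aN}\qquad(|q|\le L).$$

Hence $\int_{\mathcal B}|T|\le3e^{-aN}$. Eq B1 gives $|w|\le(3K_Le^{N/2}+2)e^{-aN}$ at the required points. This proves (iii) of section 2.

## APPENDIX C

Let $\beta=2l$. The polynomials $Q_n$ are orthogonal on $[0,1]$ with weight $(1-\xi)^\beta$, and their squared norms are $1/(2n+\beta+1)$. They satisfy

$$\big(\xi(1-\xi)^{\beta+1}Q_n'\big)'=-\sigma_n(1-\xi)^\beta Q_n,\qquad \sigma_n=n(n+\beta+1). \tag{C1}$$

Let $G(y,x)$ be continuous, entire in $y$ for each $x\ge0$, and bounded by $C_Ge^{b(\sqrt{|y|}+\sqrt x)}$. For $y>0$ let $c_n(y)$ be its coefficient of $Q_n(x/y)$ on $0\le x\le y$. Suppose that $c_\nu$ vanishes identically for $k$ integers $\nu\in[S/2,S]$. We prove that

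$$|c_n(T)|\le4C_G\sqrt{2n+2}\;3^{-k}e^{12b\sqrt T}\qquad\text{for }n>S,\quad 0<b\sqrt T\le S/40 . \tag{C2}$$

The idea is to construct an entire function of $\sigma$ that gives $c_n(T)$ at $\sigma_n$ and vanishes at the $k$ points $\sigma_\nu$.

For functions on $[0,T]$ put $If(x)=\int_x^Tf$, and

$$\mathcal L_\sigma=x+(\beta+1)I-\sigma\,Ix^{-1}I .$$

This operator is bounded on $L^1[0,T]$. For $0<y\le T$, let $e_i(x;y)=(y-x)^\beta Q_i(x/y)$ when $x<y$, and let it be zero otherwise. Integrating eq C1 twice from the right gives

$$\mathcal L_{\sigma_i}\,e_i(\cdot\,;y)=y\,e_i(\cdot\,;y). \tag{C3}$$

The functions $e_i=e_i(\cdot\,;T)$ are orthogonal for the norm $\|f\|^2=\int_0^T|f|^2(T-x)^{-\beta}dx$, and $\|e_i\|^2=T^{\beta+1}/(2i+\beta+1)$. In this norm $\|I\|\le T$ by the Schwarz inequality, so $\|\mathcal L_0-T\|\le3T$.

Moreover $(\mathcal L_0-T)e_i$ is $(T-x)^\beta$ times a polynomial of degree at most $i+1$. Its integrals against polynomials of degree less than $i-1$ vanish. It therefore lies in the span of $e_{i-1},e_i,e_{i+1}$. By eq C3, for $i\ge1$,

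$$(\mathcal L_\sigma-T)e_i=(1-\sigma/\sigma_i)(\mathcal L_0-T)e_i . \tag{C4}$$

Define $\mathcal M_\sigma e_i$ by the right side of eq C4 for $i\ge S/2$, and as zero for $i<S/2$. Write $G(y,x)=\sum_jG_j(x)(y-T)^j$, and put

$$\Phi(\sigma)=\sum_{j\ge0}\int_0^TG_j(x)\,(\mathcal M_\sigma^{\,j}e_n)(x)\,dx .$$

This is entire in $\sigma$, because $G$ is entire in $y$ and $\mathcal M_\sigma$ is bounded, locally uniformly in $\sigma$. It has three properties.

(a) Since $\mathcal M_{\sigma_n}e_n=0$, one has $\Phi(\sigma_n)=c_n(T)\|e_n\|^2$.

(b) $\Phi(\sigma_\nu)=0$ for each of the $k$ integers $\nu$. To see this, consider for $i\ge\nu$

$$f_i(x)=\int_0^Te_\nu(x;y)\,y^i\,dy=\int_x^T(y-x)^\beta Q_\nu(x/y)\,y^i\,dy .$$

This is a polynomial that vanishes at $x=T$, and its integrals against polynomials of degree less than $\nu$ vanish. Its coefficient of $x^{i+\beta+1}$ is $-\int_0^1(t-1)^\beta Q_\nu(1/t)\,t^i\,dt$. That number is not zero, because the zeros of $Q_\nu$ lie in $(0,1)$.

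So $f_i$ is a combination of $e_\nu,\dots,e_{i+1}$ in which $e_{i+1}$ occurs. By induction, $e_n=\int e_\nu(\cdot\,;y)\,d\mu(y)$ for a finite signed measure $\mu$ on $(0,T]$.

The span of the $e_i$ with $i\ge\nu$ is invariant under $\mathcal M_{\sigma_\nu}$, since $\mathcal M_{\sigma_\nu}e_\nu=0$. On this span $\mathcal M_{\sigma_\nu}=\mathcal L_{\sigma_\nu}-T$. Eq C3 then gives

$$\mathcal M_{\sigma_\nu}^{\,j}e_n=\int(y-T)^j\,e_\nu(\cdot\,;y)\,d\mu(y).$$

Summing over $j$,

$$\Phi(\sigma_\nu)=\int d\mu(y)\int G(y,x)\,e_\nu(x;y)\,dx=0,$$

because the inner integral is a multiple of $c_\nu(y)$.

(c) Let $|\sigma|=4\sigma_n$. Then $|1-\sigma/\sigma_i|$ is at most $17$ for $i\ge n/2$, and at most $17n^2/S^2$ for $i\ge S/2$. Each application of $\mathcal M_\sigma$ lowers the index by at most one. Therefore

$$\|\mathcal M_\sigma^{\,j}e_n\|\le(51T)^j\|e_n\|\quad(j\le n/2),\qquad \|\mathcal M_\sigma^{\,j}e_n\|\le(51Tn^2/S^2)^j\|e_n\|\quad(\text{all }j).$$

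Estimate $G_j$ by Cauchy's formula on a circle about $T$. Use the radius $102\,T$ for $j\le n/2$ and the radius $102\,Tn^2/S^2$ for $j>n/2$. Since $\int_0^T|f|\le T^{(\beta+1)/2}\|f\|$,

$$|\Phi(\sigma)|\le2C_G\,T^{(\beta+1)/2}\|e_n\|\Big(e^{12b\sqrt T}+2^{-n/2}e^{12b\sqrt T\,n/S}\Big).$$

The second term in the bracket is at most 1 when $b\sqrt T\le S/40$.

Finally, by (b) the function $\Phi(\sigma)/\prod_\nu(\sigma-\sigma_\nu)$ is entire. On the circle $|\sigma|=4\sigma_n$ one has $|\sigma-\sigma_\nu|\ge3\sigma_n\ge3|\sigma_n-\sigma_\nu|$. The maximum principle gives

$$|\Phi(\sigma_n)|\le3^{-k}\max_{|\sigma|=4\sigma_n}|\Phi(\sigma)| .$$

Together with (a) and (c), this is eq C2.
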